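\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ncrk}{ncrk}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\title{Square-root blow-ups of matrix spaces with a small rank gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The noncommutative rank $r$ of a space of matrices is attained by substituting sufficiently large matrices for the variables. Derksen and Makam showed that size $r-1$ always suffices and that size about $\sqrt r$ can be necessary. We prove, in characteristic zero, that size $O\big((g+\sqrt r)\log^2 r\big)$ suffices, where $g$ is the difference between the noncommutative and the commutative rank. Up to the logarithmic factor, this determines the required size for the spaces with $g\le\sqrt r$, a class which contains their examples. We apply the result to matrix semi-invariants and to rational identities.
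\end{abstract}

\maketitle

\section{Introduction}

A matrix space $\cA$ over a field $K$ of characteristic zero is the span of finitely many matrices $A_1,\dots,A_m$ of the same format. It has two natural ranks. The commutative rank $\rk(\cA)$ is the largest rank of an element of $\cA$. The noncommutative rank $\ncrk(\cA)$ is the rank of $\sum_i x_iA_i$ over the free skew field. They are linked by the \emph{blow-ups}
\[
\cA^{\{d\}}=\Big\{\sum_i A_i\otimes X_i \ :\ X_i\in M_d(K)\Big\},
\]
since $\ncrk(\cA)$ is the maximum over $d$ of $\rk(\cA^{\{d\}})/d$ \cite{IQS17}. How large $d$ has to be for this maximum to be attained governs both the degrees of the invariants which define the null cone of the left-right action and the size of the matrices needed to test a rational identity \cite{HW}. For $r=\ncrk(\cA)\ge2$, Derksen and Makam \cite{DM17} proved that every $d\ge r-1$ works, and Ivanyos, Qiao and Subrahmanyam \cite{IQS18} gave a constructive proof of a linear bound. The case of low-rank coefficients $A_i$ is studied by Iwamasa \cite{Iw}. In the other direction, Derksen and Makam used the Cayley--Hamilton theorem to construct spaces which require $d$ to be about $\sqrt r$ \cite[Section 4]{DM17}. The true order of growth was left open.

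In this article we approach this problem through the \emph{rank gap}
\[
\gap(\cA)=\ncrk(\cA)-\rk(\cA).
\]
The gap is at most $r/2$ by a theorem of Fortin and Reutenauer \cite{FR}, and it can be close to $r/2$ \cite{DM18}. In the Cayley--Hamilton examples it is smaller than $\sqrt r$. We solve the problem, up to a logarithmic factor, for all spaces whose gap is at most $\sqrt r$. We do not solve it for arbitrary spaces: our bound is sublinear only as long as the gap is $o(r/\log^2r)$.

\subsection{The size of the blow-up}
Our main result is the following (see Theorem \ref{thm:main} and Proposition \ref{prop:example} for the proofs).

\begin{THM}\label{thmA}
There is an absolute constant $C$ with the following property. If $\cA$ is a matrix space over a field of characteristic zero, with $\ncrk(\cA)=r\ge2$ and $\gap(\cA)=g$, then
\[
\rk(\cA^{\{d\}})=dr\qquad\text{for every } d\ge C\,(g+\sqrt r)\log^2 r .
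\]
On the other hand, for every $r$ there is a space with $\ncrk(\cA)=r$ and $\gap(\cA)<\sqrt r$ for which $\rk(\cA^{\{d\}})<dr$ whenever $d<\lfloor\sqrt r\rfloor$.
\end{THM}

The second assertion is essentially the example of \cite{DM17}, which we include in order to compute its gap. The upper bound depends neither on $m$ nor on the ranks of the $A_i$.

To prove it, we take a space whose blow-up is singular at a large size, and lower the size from one prime to the next. At each step we keep only the part of the space that carries the generic kernel. The key point is that the dimension lost in a typical step is larger than the current excess of rows over columns, and that small values of this excess cannot repeat. Hence $s$ such steps use up about $s^2/2$ dimensions. The estimate for one step rests on two theorems of Fourier analysis on groups of prime order, due to Tao \cite{Tao} and to Lawrence, Pfander and Walnut \cite{LPW}, which we transfer to a division algebra of prime degree.

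\subsection{Degrees of matrix semi-invariants}
The group $\mathrm{SL}_n\times\mathrm{SL}_n$ acts on tuples of $n\times n$ matrices by left and right multiplication. Its null cone is the common zero set of the homogeneous invariants of positive degree. By \cite{DM17}, the null cone is defined in degree at most $n(n-1)$, and a degree of order $n^{3/2}$ is necessary. We show that the exponent $3/2$ is the right one for tuples whose span contains a matrix of small corank.

\begin{THM}\label{thmB}
Let $n\ge2$, and let $(A_1,\dots,A_m)$ be a tuple of $n\times n$ matrices outside the null cone, whose span contains a matrix of rank at least $n-\sqrt n$. Then some homogeneous invariant of positive degree $O(n^{3/2}\log^2n)$ does not vanish at this tuple. There are such tuples at which all homogeneous invariants of positive degree less than $n\lfloor\sqrt n\rfloor$ vanish.
\end{THM}

\subsection{Rational identities with few inversions}
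Hrube\v{s} and Wigderson \cite{HW} reduced identity testing for noncommutative rational formulas to the invertibility of linear matrices. Together with \cite{DM17}, this shows that a nonzero formula with $s$ gates takes an invertible value on matrices of size $O(s)$. We improve this when the formula has few inversions. The inversions may be nested, and the formula need not be defined at any scalar point.

\begin{THM}\label{thmC}
There is an absolute constant $C'$ with the following property. Let $f$ be a noncommutative rational formula over $K$ with $s\ge2$ gates, of which $g$ are inversions. If $f$ is defined and invertible at some tuple of square matrices over $K$, then it is defined and invertible at some tuple in $M_d(K)$ for every $d\ge C'(g+\sqrt s)\log^2s$.
\end{THM}

\section{Kronecker modules and their blow-ups}

In this section we recall the known facts about blow-ups in the language of Kronecker modules, and we introduce the hull of the generic kernel. None of the ranks under consideration changes when $K$ is extended, so we assume until the end of Section \ref{sec:descent} that $K$ is algebraically closed.

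\subsection{Coranks}

A \emph{module} $R=(U,W)$ is a pair of finite dimensional $K$-vector spaces with linear maps $A_1,\dots,A_m:U\to W$. A \emph{submodule} is a pair of subspaces $(U',W')$ with $A_iU'\subset W'$ for all $i$, and the corresponding quotient is $(U/U',W/W')$. We write $\rk(R)$, $\ncrk(R)$ and $\gap(R)$ for the invariants of the span of the $A_i$. We also put
\[
\delta(R)=\dim W-\dim U ,
\]
which is additive in exact sequences.

If $X=(X_1,\dots,X_m)$ is a tuple of matrices of a common format over an extension $\Omega$ of $K$, we set $R(X)=\sum_iA_i\otimes X_i$. We call $X$ \emph{generic} if its entries are algebraically independent over $K$.

\begin{defi}
For $X$ a generic tuple of $d\times d$ matrices, we put
\[
c_d(R)=\frac1d\dim\ker R(X),\qquad c_\infty(R)=\max_{R'\subset R}\big(-\delta(R')\big),
\]
where $R'$ runs over the submodules of $R$. We say that $R$ is \emph{good at $d$} if $c_d(R)=c_\infty(R)$.
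\end{defi}

For an arbitrary tuple $X$ of $d\times d$ matrices we have $\dim\ker R(X)\ge d\,c_d(R)$, with equality for some tuple over $K$. Clearly $c_\infty(R)\le c_d(R)\le c_1(R)$, and none of these numbers increases when we pass to a submodule.

\begin{thm}[\cite{FR,IQS17}]\label{thm:known}
Let $R=(U,W)$ be a module.
\begin{enumerate}
\item The number $c_d(R)$ is an integer for every $d$.
\item We have $\ncrk(R)=\dim U-c_\infty(R)$, and $R$ is good at some $d$.
\end{enumerate}
\end{thm}

Part (1) is the regularity lemma of \cite{IQS17}; another proof is given in \cite{DM18}. By part (2), we have $\gap(R)=c_1(R)-c_\infty(R)$, and $R$ is good at $d$ exactly when its $d$-th blow-up has rank $d\cdot\ncrk(R)$. The next two lemmas are standard (compare \cite[Section 3]{DM18} for the first).

\begin{lem}\label{lem:monotone}
If $d\ge\gap(R)$, then $c_{d+1}(R)\le c_d(R)$.
\end{lem}

\begin{proof}
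Block diagonal tuples give $(d+1)c_{d+1}\le d\,c_d+c_1$. Hence
\[
(d+1)(c_{d+1}-c_d)\le c_1-c_d\le\gap(R)<d+1 ,
\]
and $c_{d+1}-c_d$ is an integer.
\end{proof}

\begin{lem}\label{lem:square}
Let $r=\ncrk(R)$. There is a module $\tilde R=(K^r,K^r)$ with $c_\infty(\tilde R)=0$ and $c_1(\tilde R)=\gap(R)$, such that $R$ is good at $d$ whenever $\tilde R$ is.
\end{lem}

\begin{proof}
For linear maps $P:W\to K^r$ and $Q:K^r\to U$, let $\tilde R$ be given by the maps $PA_iQ$. A matrix of rank $r$ over a skew field has an invertible $r\times r$ submatrix. So for some $(P,Q)$ we have $\ncrk(\tilde R)=r$, which means that some blow-up of $\tilde R$ contains an invertible matrix. Likewise, since $\rk(R)\le r$, for some $(P,Q)$ we have $\rk(\tilde R)=\rk(R)$. Both conditions are open, so a general pair satisfies both. Finally, $\rk\tilde R(X)\le\rk R(X)$ for all $X$.
\end{proof}

\begin{lem}\label{lem:quotient}
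If $Q=(U_Q,W_Q)$ is a quotient of $R$, then
\[
\ncrk(Q)\le\dim W_Q\qquad\text{and}\qquad \gap(Q)\le\delta(R)+c_1(R).
\]
\end{lem}

\begin{proof}
The first inequality is clear. For $a\in K^m$, the cokernel of $Q(a)$ is a quotient of the cokernel of $R(a)$. Therefore
\[
\gap(Q)\le\dim W_Q-\rk(Q)\le\dim W-\rk(R)=\delta(R)+c_1(R).\qedhere
\]
\end{proof}

\subsection{The hull of the generic kernel}

\begin{defi}
Let $X$ be a generic tuple of $d\times d$ matrices over $\Omega$. Let $U_d$ be the smallest $K$-subspace of $U$ such that $\ker R(X)\subset U_d\otimes_K\Omega^d$, and let $W_d=\sum_iA_iU_d$. The submodule $H_d(R)=(U_d,W_d)$ is the \emph{$d$-th hull} of $R$.
\end{defi}

The kernel of $R(X)$ has a basis over the field $K(X)$ generated by the entries of $X$, so the hull depends neither on $X$ nor on $\Omega$. A submodule $R'$ contains $H_d(R)$ if and only if $\ker R'(X)=\ker R(X)$. In particular
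\begin{equation}\label{eq:hull}
c_d(H_d(R))=c_d(R)\qquad\text{and}\qquad H_d(H_d(R))=H_d(R).
\end{equation}

\begin{lem}\label{lem:constants}
Let $K\subset K'\subset\Omega$ be a field over which the entries of $X$ are algebraically independent. If $\lambda\in U^*\otimes_KK'$ is such that $\lambda\otimes I_d$ vanishes on $\ker R(X)$, then $\lambda$ vanishes on $U_d$.
\end{lem}

\begin{proof}
Write $\lambda=\sum_jb_j\lambda_j$, with $\lambda_j\in U^*$ and with $b_j\in K'$ linearly independent over $K$. The $b_j$ remain linearly independent over $K(X)$. Evaluating on a basis of the kernel defined over $K(X)$, we see that each $\lambda_j\otimes I_d$ vanishes on the kernel. Hence $U_d\subset\ker\lambda_j$ for all $j$.
\end{proof}

\begin{lem}\label{lem:increase}
Assume that $R=H_d(R)$. Let $R'\ne R$ be a submodule such that $R/R'$ is good at $d$. Then $\delta(R')>\delta(R)$.
\end{lem}

\begin{proof}
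Let $Q=R/R'$. Choose a submodule $Q^+\subset Q$ with $-\delta(Q^+)=c_\infty(Q)$, taking $Q^+=0$ if $c_\infty(Q)=0$. For $X$ generic of size $d$, we have
\[
\dim\ker Q^+(X)\ge-d\,\delta(Q^+)=d\,c_d(Q),
\]
so that $\ker Q^+(X)=\ker Q(X)$. Now $\ker R(X)$ maps into $\ker Q(X)$. Thus the preimage of $Q^+$ in $R$ contains $H_d(R)=R$, and $Q^+=Q\neq0$. By the choice of $Q^+$, we get $\delta(R')-\delta(R)=-\delta(Q)=c_\infty(Q)>0$.
\end{proof}

\section{A division algebra of prime degree}

In this section $p$ is an odd prime. We place a generic tuple of $p\times p$ matrices in a valued symbol algebra, and use leading terms to prove two lemmas about this algebra. Valued algebras of this kind were used by Amitsur to study generic matrices \cite{Am}, and cyclic division algebras were applied to blow-ups in \cite{IQS17}. We end with the consequence for hulls that will be needed later.

\subsection{Two results from finite Fourier analysis}

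Let $\zeta\in K$ be a primitive $p$-th root of unity. Let $u=\mathrm{diag}(1,\zeta,\dots,\zeta^{p-1})$, and let $v$ be the cyclic permutation matrix with $uv=\zeta vu$. For $\alpha=(\alpha_1,\alpha_2)$ in $\Gamma=(\Z/p)^2$, put $\pi_\alpha=u^{\alpha_1}v^{\alpha_2}$. These matrices form a basis of $M_p(K)$. The product $\pi_\alpha\pi_\beta$ is a root of unity times $\pi_{\alpha+\beta}$, and
\[
\pi_\alpha\pi_\beta=\zeta^{\langle\alpha,\beta\rangle}\pi_\beta\pi_\alpha,\qquad \langle\alpha,\beta\rangle=\alpha_1\beta_2-\alpha_2\beta_1 .
\]

\begin{thm}[Lawrence--Pfander--Walnut \cite{LPW}]\label{thm:LPW}
There is a row vector $x_0\in K^p$ such that any $p$ of the $p^2$ vectors $x_0\pi_\alpha$ are linearly independent.
\end{thm}

This is proved in \cite{LPW} over $\C$. It says that certain polynomials with coefficients in $\Q(\zeta)$ are nonzero, so it holds over $K$.

\begin{thm}[Tao \cite{Tao}, Meshulam \cite{Me}]\label{thm:uncertainty}
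Denote the Fourier transform by $f\mapsto\hat f$.
\begin{enumerate}
\item If $f:\Z/p\to\C$ is nonzero, then $|\supp f|+|\supp\hat f|\ge p+1$.
\item If $f:\Gamma\to\C$ is nonzero and $|\supp f|\le\rho\le p$, then $|\supp\hat f|\ge p(p+1-\rho)$.
\end{enumerate}
\end{thm}

Part (1) is the theorem of \cite{Tao}, and part (2) is a special case of the theorem of \cite{Me}. We recall how (2) follows from (1). There are $p+1$ lines through a given point of $\supp f$, so some nonzero linear form $\lambda:\Gamma\to\Z/p$ separates this point from the rest of the support. For each character $\chi$ of $\Gamma$, the function $z\mapsto\sum_{\lambda(\eta)=z}f(\eta)\chi(\eta)$ is then nonzero, with support of size at most $\rho$. Its Fourier transform lists the values of $\hat f$ on one coset of the group of characters that factor through $\lambda$. Applying (1) to each of the $p$ cosets gives (2). The statement holds over every field of characteristic zero containing $\zeta$, because a finitely generated subfield embeds in $\C$.

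\subsection{The algebra and its valuation}

Take indeterminates $t_{i,\alpha}$, for $1\le i\le m$ and $\alpha\in\Gamma$, and two further indeterminates $s_1,s_2$. Put
\[
K_0=K(t_{i,\alpha}),\qquad F=K_0(s_1^p,s_2^p),\qquad \Omega=K_0(s_1,s_2).
\]
Write $s^\alpha=s_1^{\alpha_1}s_2^{\alpha_2}$ with $0\le\alpha_1,\alpha_2<p$, and $e_\alpha=s^\alpha\pi_\alpha$. Then
\[
\Delta=\bigoplus_{\alpha\in\Gamma}Fe_\alpha
\]
is an $F$-subalgebra of $M_p(\Omega)$, and $\Delta\otimes_F\Omega=M_p(\Omega)$. For the rest of this section we fix the tuple
\begin{equation}\label{eq:X}
X_i=\sum_{\alpha\in\Gamma}t_{i,\alpha}\,e_\alpha\in\Delta,\qquad 1\le i\le m.
\end{equation}
Its entries are obtained from the $t_{i,\alpha}$ by an invertible linear substitution over $K'=K(s_1,s_2)$. They are therefore algebraically independent over $K'$. In particular $X$ is generic.

Let $\nu$ be the valuation of $\Omega$ which is trivial on $K_0$ and satisfies $\nu(s_1)=1$ and $\nu(s_2)=\sqrt2$. Its residue field is $K_0$. The sets $\nu(F^\times s^\alpha)$, for $\alpha\in\Gamma$, are pairwise disjoint. A nonzero $y\in\Delta$ can be written as $y=\sum_\alpha y_\alpha\pi_\alpha$ with $y_\alpha\in Fs^\alpha$, so there is a unique $\alpha$ for which $\nu(y_\alpha)$ is minimal. We call it the \emph{leading exponent} $\eps(y)$. For $\alpha=\eps(y)$ we have
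\begin{equation}\label{eq:leading}
y=y_\alpha\,\big(\pi_\alpha+\text{a matrix with entries of positive valuation}\big).
\end{equation}
In particular $y$ is an invertible matrix, so $\Delta$ is a division algebra. Note that $\eps(e_\gamma y)=\eps(ye_\gamma)=\gamma+\eps(y)$.

For a nonzero row or column over $\Delta$, we define $\eps$ to be the leading exponent of its first nonzero entry. For an $F$-subspace $P$, we denote by $\eps(P)$ the set of leading exponents of its nonzero elements.

\begin{lem}\label{lem:basis}
Every $F$-subspace of $\Delta$ has a basis with distinct leading exponents. Every $F$-subspace $P\subset\Delta^n$ satisfies $|\eps(P)|\le\dim_FP$.
\end{lem}

\begin{proof}
Let $P\subset\Delta$. Write a basis of $P$ in the coordinates $y_\alpha$, and choose $I\subset\Gamma$ for which the corresponding maximal minor has the least valuation. There is a unique $F$-basis $(y^\alpha)_{\alpha\in I}$ of $P$ with $y^\alpha\in e_\alpha+\sum_{\beta\notin I}Fe_\beta$. For $\beta\notin I$, the quotient $y^\alpha_\beta/y^\alpha_\alpha$ is, up to sign, the minor indexed by $(I\setminus\{\alpha\})\cup\{\beta\}$ divided by the minor indexed by $I$. Its valuation is nonnegative, so $\eps(y^\alpha)=\alpha$.

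Elements of $\Delta$ with distinct leading exponents are linearly independent over $F$, since the leading terms in a linear combination have distinct valuations. This is the second assertion for $n=1$. The general case follows by filtering $P$ according to the position of the first nonzero entry.
\end{proof}

\subsection{Evaluation on a single vector}

We regard an $m\times c$ matrix over $\Delta$ as an $mp\times cp$ matrix over $\Omega$.

\begin{lem}\label{lem:vector}
Let $y^1,\dots,y^k$ be $m\times c$ matrices over $\Delta$ which are linearly independent over $F$, with $k<p$. Then there is a row vector $x\in\Omega^{mp}$ such that $xy^1,\dots,xy^k$ are linearly independent over $\Omega$.
\end{lem}

\begin{proof}
Let $P$ be the $F$-span of the $y^j$. Suppose that $m\ge2$, and let $P_1,P_2\subset\Delta^c$ be the projections of $P$ to the first two rows. Since $k^2<p^2$, Lemma \ref{lem:basis} gives an element $\gamma\notin\eps(P_1)-\eps(P_2)$. Then $P_1\cap e_\gamma P_2=0$. Hence the map which replaces the first two rows $r_1,r_2$ by the single row $r_1+e_\gamma r_2$ is injective on $P$. We repeat this operation, and then treat the columns in the same way, multiplying on the right. We obtain a row $b\in\Delta^m$ and a column $b'\in\Delta^c$ such that $y\mapsto byb'$ is injective on $P$.

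Choose a basis of $bPb'\subset\Delta$ with distinct leading exponents, and let $x_0$ be as in Theorem \ref{thm:LPW}. By \eqref{eq:leading}, the products of $x_0$ with these basis elements can be rescaled so that they reduce to linearly independent vectors $x_0\pi_\alpha$ over the residue field. They are thus linearly independent over $\Omega$. The same then holds for any $F$-basis of $bPb'$, so the vectors $x_0by^jb'$ are linearly independent. We take $x=x_0b$.
\end{proof}

\subsection{Operators of small rank}

\begin{lem}\label{lem:operator}
Let $T:\Delta\to\Delta$ be given by $T(\xi)=\sum_{j=1}^\ell a_j\,\xi\,b_j$, with $a_j,b_j\in\Delta$. If $T$ is nonzero and has rank at most $\rho\le p$ over $F$, then $\ell\ge p(p+1-\rho)$.
\end{lem}

\begin{proof}
We extend $T$ to an $\Omega$-linear operator on $M_p(\Omega)$, of the same rank, and expand it as
\[
T(\xi)=\sum_{\alpha,\beta}\tau_{\alpha\beta}\,\pi_\alpha\,\xi\,\pi_\beta,\qquad \tau_{\alpha\beta}=\sum_{j=1}^\ell(a_j)_\alpha(b_j)_\beta\in Fs^{\alpha+\beta}.
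\]
The matrix $(\tau_{\alpha\beta})$ is nonzero and has rank at most $\ell$. Divide it by an entry of least valuation and reduce to the residue field. Ranks do not increase under reduction. We get a nonzero matrix $(\bar\tau_{\alpha\beta})$ of rank at most $\ell$, and an operator $\bar T$ on $M_p(K_0)$ of rank at most $\rho$.

The valuation of a nonzero $\tau_{\alpha\beta}$ determines $\alpha+\beta$. So $\bar\tau$ is supported on the pairs with $\alpha+\beta=\gamma$, for a single $\gamma\in\Gamma$. It has at most one nonzero entry in each row and each column, and therefore at most $\ell$ nonzero entries in all. Define $\varphi:\Gamma\to K_0$ by $\bar\tau_{\alpha,\gamma-\alpha}\,\pi_\alpha\pi_{\gamma-\alpha}=\varphi(\alpha)\pi_\gamma$. Then $1\le|\supp\varphi|\le\ell$, and
\[
\bar T(\pi_\eta)=f(\eta)\,\pi_\eta\pi_\gamma,\qquad\text{where } f(\eta)=\sum_\alpha\varphi(\alpha)\zeta^{\langle\alpha,\eta\rangle}.
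\]
The rank of $\bar T$ is $|\supp f|$, which is thus at most $\rho$. Up to a nonzero scalar and an identification of $\Gamma$ with its dual, $\varphi$ is the Fourier transform of $f$. We conclude by Theorem \ref{thm:uncertainty}(2).
\end{proof}

\subsection{Short linear relations have constant coefficients}

Let $R=(U,W)$ be a module. If $x=(x_1,\dots,x_m)$ is a tuple of row vectors in $\Omega^p$, then $R(x)$ maps $U\otimes\Omega^p$ to $W\otimes\Omega$.

\begin{prop}\label{prop:key}
Assume that $\dim U<p^2/2$. Let $\Psi\subset W^*$ be a $K$-subspace, let $\rho\le p/2$ be a nonnegative integer, and let $X$ be the tuple \eqref{eq:X}. Assume that for every $x$ as above, the pairing
\begin{equation}\label{eq:pairing}
(\Psi\otimes\Omega)\times\ker R(X)\to\Omega,\qquad(\psi,\sigma)\mapsto\psi\big(R(x)\sigma\big),
\end{equation}
has rank at most $\rho$. Write $H_p(R)=(U_p,W_p)$. Then the restriction map $\Psi\to W_p^*$ has rank at most $\rho$.
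\end{prop}

\begin{proof}
We fix bases of $U$ and $W$ and view $R(X)$ as a matrix over the division algebra $\Delta$. Let $V$ be a matrix over $\Delta$ whose $c$ columns form a basis of its kernel as a right $\Delta$-vector space. If $c=0$ there is nothing to prove. Row and column reduction over $\Delta$ shows that the $cp$ columns of $V$ over $\Omega$ form a basis of $\ker R(X)$. It also gives a matrix $N$ over $\Delta$ with $R(X)NR(X)=R(X)$.

For $\psi\in\Psi\otimes F$, let $y(\psi)$ be the $m\times c$ matrix over $\Delta$ whose $i$-th row is $\psi A_iV$. The pairing \eqref{eq:pairing} sends $(\psi,Vw)$ to $x\,y(\psi)\,w$. Since $\rho+1<p$, Lemma \ref{lem:vector} shows that the $F$-linear map $y$ has rank $\rho'\le\rho$. Choose $\psi_1,\dots,\psi_{\rho'}\in\Psi$ such that the $y(\psi_j)$ form a basis of its image. Given $\psi_0\in\Psi$, there are $z_1,\dots,z_{\rho'}\in F$ such that
\begin{equation}\label{eq:relation}
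\psi=\psi_0-\sum_jz_j\psi_j\qquad\text{satisfies}\qquad\psi A_iV=0\ \text{ for all } i.
\end{equation}

\emph{We claim that the $z_j$ do not depend on the variables $t_{k,\alpha}$.} Fix $k$. For $\xi=\sum_\alpha\xi^\alpha e_\alpha\in\Delta$ with $\xi^\alpha\in F$, consider the derivation $\partial_\xi=\sum_\alpha\xi^\alpha\,\partial/\partial t_{k,\alpha}$ of $\Omega$, acting entrywise on matrices. It preserves $F$ and $\Delta$, and it depends $F$-linearly on $\xi$. Moreover $\partial_\xi X_k=\xi$, and $\partial_\xi X_i=0$ for $i\ne k$. Differentiating $R(X)V=0$, we get
\[
R(X)\,\partial_\xi V=-A_k\,\xi V,
\]
where $\xi V$ is obtained by multiplying each entry of $V$ on the left by $\xi$. By the choice of $N$, the columns of $\partial_\xi V+NA_k\xi V$ lie in the kernel of $R(X)$. They are therefore annihilated by $\psi A_i$, so that $\psi A_i\,\partial_\xi V=-\psi A_iNA_k\,\xi V$. Differentiating \eqref{eq:relation} now gives
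\begin{equation}\label{eq:derivative}
\sum_j(\partial_\xi z_j)\,\psi_jA_iV=-\psi A_iNA_k\,\xi V\qquad\text{for all $i$ and all $\xi\in\Delta$.}
\end{equation}
Both sides are rows of length $c$ over $\Delta$. Fix one entry, and consider it as an $F$-linear operator in $\xi$. The left hand side shows that this operator has rank at most $\rho$. The right hand side writes it as a sum of $\dim U$ terms of the form $a\,\xi\,b$. Since
\[
\dim U<p^2/2\le p(p+1-\rho),
\]
the operator is zero by Lemma \ref{lem:operator}. This holds for every entry and every $i$, so $\sum_j(\partial_\xi z_j)\,y(\psi_j)=0$. Hence $\partial_\xi z_j=0$ for all $j$ and $\xi$. As $k$ was arbitrary and the characteristic is zero, \emph{the claim follows.}

Thus $\psi\in\Psi\otimes K'$. By \eqref{eq:relation} and Lemma \ref{lem:constants}, each form $\psi A_i$ vanishes on $U_p$, so $\psi$ vanishes on $W_p$. The restriction of $\psi_0$ to $W_p$ therefore lies in the $K'$-span of the restrictions of $\psi_1,\dots,\psi_{\rho'}$. All these forms are defined over $K$, so it lies in their $K$-span.
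\end{proof}

\section{Descent along the primes}\label{sec:descent}

In this section we prove the upper bound of Theorem \ref{thmA}. We first estimate the dimension that is lost when a module is replaced by a hull of prime index, and then we iterate.

\subsection{One step of the descent}

The next proof borders a generic tuple by one row and one column, in the spirit of Flanders' lemma on spaces of bounded rank \cite{Fl}.

\begin{prop}\label{prop:drop}
Let $p$ be an odd prime, and let $R=(U,W)$ be a module with
\[
\dim U<p^2/2,\qquad c_1(R)\le p/2,\qquad c_p(R)=c_{p+1}(R)=c .
\]
Then the hull $H_p(R)=(U_p,W_p)$ satisfies $\dim W-\dim W_p\ge\delta(R)+c$.
\end{prop}

\begin{proof}
Write $c_1=c_1(R)$, and choose $a\in K^m$ with $\dim\ker R(a)=c_1$. Let $\Psi\subset W^*$ be the annihilator of the image of $R(a)$, so that $\dim\Psi=\delta(R)+c_1$. Let $X$ be the tuple \eqref{eq:X}. For arbitrary rows $x_i\in\Omega^p$, consider the matrices of size $p+1$
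\[
Y_i=\begin{pmatrix}X_i&0\\x_i&a_i\end{pmatrix}.
\]
The kernel of $R(Y)$ consists of the pairs $(\sigma,\tau)$ with $R(X)\sigma=0$ and $R(x)\sigma+R(a)\tau=0$. Its dimension is $cp+c_1-\rho(x)$, where $\rho(x)$ is the rank of the pairing \eqref{eq:pairing}. This dimension is at least $(p+1)c$, so
\[
\rho(x)\le c_1-c\le p/2\qquad\text{for all } x.
\]
By Proposition \ref{prop:key}, the forms in $\Psi$ which vanish on $W_p$ make up a subspace of dimension at least $\dim\Psi-(c_1-c)=\delta(R)+c$.
\end{proof}

\subsection{The upper bound}

We define the \emph{weight} of a module by
\[
\omega(R)=\gap(R)+4\sqrt{\ncrk(R)} .
\]

\begin{thm}\label{thm:main}
Let $G\ge4$ be an integer, and let $p_0<p_1<p_2<\cdots$ be the primes which are at least $2G$. Let $i\ge0$ be an integer. Every module $R$ with $\omega(R)\le G$ and $\ncrk(R)<2^i$ is good at every $d\ge p_{iG}$.
\end{thm}

\begin{proof}
We use induction on $i$. If $i=0$, then all the maps of $R$ are zero and there is nothing to prove. Let $i\ge1$, and put $r=\ncrk(R)$, $g=\gap(R)$ and $n=iG$. We may assume that $r\ge1$. By Lemma \ref{lem:square}, we may also assume that
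\[
\dim U=\dim W=r,\qquad c_\infty(R)=0,\qquad c_1(R)=g .
\]
Then every submodule $R'\subset R$ has $\delta(R')\ge0$ and $\gap(R')=c_1(R')\le g$. For every $t$ we have $g\le p_t/2$ and $r\le G^2/16<p_t^2/2$. So the numerical hypotheses of Lemma \ref{lem:monotone} and the first two hypotheses of Proposition \ref{prop:drop} hold for all submodules of $R$ and all the sizes used below.

By Lemma \ref{lem:monotone}, it is enough to show that $c_{p_n}(R)=0$. Suppose on the contrary that $c_{p_n}(R)\ge1$.

\smallskip
{\bf The chain of hulls.} We define $R_n=H_{p_n}(R)$ and
\[
R_t=H_{p_t}(R_{t+1})\qquad\text{for } t=n-1,\ n-2,\ \dots,\ n-G .
\]
The passage from $R_{t+1}$ to $R_t$ will be called \emph{step $t$}. Let $w_t$ be the dimension of the target space of $R_t$, and let $\kappa_t=c_{p_t}(R_t)$. By \eqref{eq:hull} and Lemma \ref{lem:monotone},
\begin{equation}\label{eq:squeeze}
\kappa_t=c_{p_t}(R_{t+1})\ \ge\ c_{p_t+1}(R_{t+1})\ \ge\ c_{p_{t+1}}(R_{t+1})=\kappa_{t+1}.
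\end{equation}
We say that step $t$ is \emph{flat} if $\kappa_t=\kappa_{t+1}$. The $\kappa_t$ are integers between $1$ and $g$, so at most $g-1$ steps are not flat. At a flat step there is equality throughout \eqref{eq:squeeze}, and Proposition \ref{prop:drop} gives
\begin{equation}\label{eq:flat}
w_{t+1}-w_t\ \ge\ \delta(R_{t+1})+1\ \ge\ 1 .
\end{equation}

Put $s=\lceil\sqrt r\,\rceil$. The number of flat steps is at least $G-g\ge4\sqrt r\ge2s$. We can therefore cut the sequence of steps into two intervals, each containing at least $s$ flat steps. The differences $w_{t+1}-w_t$ are nonnegative and add up to at most $r$. So one of the two intervals, say $J$, satisfies
\begin{equation}\label{eq:half}
\sum_{t\in J}(w_{t+1}-w_t)\le r/2 .
\end{equation}

\smallskip
{\bf Small values of $\delta$ do not repeat.} Let $t<t'$ be two flat steps in $J$, and assume that $\delta(R_{t'+1})<s$. By \eqref{eq:flat}, we have $R_{t+1}\subset R_{t'}\subsetneq R_{t'+1}$. Consider the quotient $Q=R_{t'+1}/R_{t+1}$. Lemma \ref{lem:quotient} and \eqref{eq:half} give
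\[
\ncrk(Q)\le r/2<2^{i-1},\qquad\gap(Q)\le g+s-1<g+\sqrt r .
\]
Since $1+4/\sqrt2<4$, it follows that $\omega(Q)\le\omega(R)\le G$. Moreover $t'+1\ge(i-1)G$. By the induction hypothesis, $Q$ is good at $p_{t'+1}$. By \eqref{eq:hull}, the module $R_{t'+1}$ is its own hull of index $p_{t'+1}$. Lemma \ref{lem:increase} then shows that
\[
\delta(R_{t+1})>\delta(R_{t'+1}).
\]

\smallskip
{\bf Conclusion.} Choose $s$ flat steps $t$ in $J$. The $s$ numbers $\delta(R_{t+1})$ are nonnegative integers, and we have just seen that no value smaller than $s$ occurs twice among them. By \eqref{eq:flat},
\[
\sum_{t\in J}(w_{t+1}-w_t)\ \ge\ 1+2+\dots+s\ >\ \frac{s^2}{2}\ \ge\ \frac r2 ,
\]
which contradicts \eqref{eq:half}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thmA}]
Take $G=\lceil g+4\sqrt r\,\rceil$ and $i=\lfloor\log_2r\rfloor+1$. There are at most $G$ primes smaller than $2G$. So $p_{iG}$ is at most the $M$-th prime, where $M=(i+1)G+1$. By Chebyshev's estimate, the $M$-th prime is $O(M\log M)$. Now $M=O\big((g+\sqrt r)\log r\big)$, and $\log M=O(\log r)$ because $g\le r$.
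\end{proof}

\begin{rem}
The gap enters in an essential way through the inequality $\rho(x)\le c_1-c$ in Proposition \ref{prop:drop}. When the gap is much larger than $p$, this inequality no longer produces a short linear relation, and Proposition \ref{prop:key} does not apply. We do not know whether the term $g$ can be removed from Theorem \ref{thmA}, or whether the logarithmic factor is needed.
\end{rem}

\section{The exponent is optimal}

In this section we recall, in a slightly modified form, the example of Derksen and Makam \cite[Section 4]{DM17}. This completes the proof of Theorem \ref{thmA}, and we then deduce Theorem \ref{thmB}.

\begin{prop}\label{prop:example}
Let $r\ge1$ and $s=\lfloor\sqrt r\rfloor-1$. There is a space of $r\times r$ matrices with noncommutative rank $r$ and gap $s$, whose $d$-th blow-up contains no invertible matrix for $d\le s$.
\end{prop}

\begin{proof}
We may assume that $s\ge1$. After adding a scalar diagonal block, it suffices to treat the case $r=(s+1)^2$. Take variables $Z,X,Y_0,\dots,Y_s$. Consider the following $(s+1)^2$ linear equations in the $(s+1)^2$ unknowns $u_0,\dots,u_s$ and $v_{j,l}$, where $0\le j\le s$ and $1\le l\le s$:
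\[
Zv_{j,s}=Y_ju_s,\qquad Zv_{j,l}=Xv_{j,l+1}+Y_ju_l\quad(l<s),\qquad 0=Xv_{j,1}+Y_ju_0 .
\]
The coefficient matrices of the variables span our matrix space. To compute the generic kernel at size $d$ we may take $Z=I_d$. The system then reduces to
\begin{equation}\label{eq:CH}
\sum_{l=0}^sX^lY_ju_l=0\qquad(0\le j\le s),\qquad u_l\in K^d .
\end{equation}

If $d\le s$, some nonzero polynomial $\sum_{l\le s}\lambda_lT^l$ annihilates $X$. Then $u_l=\lambda_lu$ solves \eqref{eq:CH} for every vector $u$, and the blow-up is singular. If $d=1$, the generic system consists of a single equation up to multiples, so $c_1=s$.

If $d=s+1$, let $X$ be diagonal with distinct entries $\mu_a$, $a\in\Z/d$, and let $Y_j$ be the $j$-th power of the cyclic shift. Then \eqref{eq:CH} reads $\sum_l\mu_a^l\,(u_l)_b=0$ for all $a,b\in\Z/d$. The Vandermonde determinant is nonzero, so all the $u_l$ vanish. Hence the noncommutative rank is $r$, and the gap is $s$.
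\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Every nonzero homogeneous invariant has degree $dn$ for some $d$, and those of degree $dn$ are spanned by the functions $\det\big(\sum_iA_i\otimes X_i\big)$ with $X_i\in M_d(K)$ \cite{DW,DZ,SV}. In particular, a tuple lies outside the null cone exactly when its span has noncommutative rank $n$. The first assertion now follows from Theorem \ref{thmA} with $r=n$ and $g\le\sqrt n$, and the second from Proposition \ref{prop:example}.
\end{proof}

\section{Rational formulas with few inversions}

In this section we prove Theorem \ref{thmC}. We use the standard linearization of a formula, as in \cite{HW}, and observe that only the inversions contribute to the gap. Input gates are counted among the gates. By an \emph{affine matrix} we mean a square matrix $L=A_0+\sum_ix_iA_i$, and we write $L(X)=A_0\otimes I+\sum_iA_i\otimes X_i$.

\begin{lem}\label{lem:linearization}
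Let $f$ be a formula with $s$ gates and $g$ inversions. There are an affine matrix $L_f$ of size at most $2s$, a constant row $\alpha_f$ and a constant column $\beta_f$ such that:
\begin{enumerate}
\item if $f$ is defined at $X$, then $L_f(X)$ is invertible and $f(X)=(\alpha_f\otimes I)L_f(X)^{-1}(\beta_f\otimes I)$;
\item the constant term of $L_f$ has corank at most $g$.
\end{enumerate}
\end{lem}

\begin{proof}
If $f$ is a variable or a scalar, take $L_f=\left(\begin{smallmatrix}1&-f\\0&1\end{smallmatrix}\right)$, $\alpha_f=(1,0)$ and $\beta_f=(0,1)^{T}$. For the other gates, take
\[
L_{f+h}=\begin{pmatrix}L_f&0\\0&L_h\end{pmatrix},\qquad
L_{fh}=\begin{pmatrix}L_f&-\beta_f\alpha_h\\0&L_h\end{pmatrix},\qquad
L_{f^{-1}}=\begin{pmatrix}L_f&\beta_f\\\alpha_f&0\end{pmatrix}.
\]
The corresponding rows are $(\alpha_f,\alpha_h)$, $(\alpha_f,0)$ and $(0,-1)$, and the columns have blocks $(\beta_f,\beta_h)$, $(0,\beta_h)$ and $(0,1)$. Property (1) follows by block inversion. The corank of a block triangular matrix is at most the sum of the coranks of its diagonal blocks, and adding one row and one column increases the corank by at most one. This gives (2).
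\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $S$ consist of $f$ and of all the subformulas which are inverted in $f$. Taking a Schur complement, we see that at a tuple where $h\in S$ is defined, $h(X)$ is invertible if and only if $L_{h^{-1}}(X)$ is. By hypothesis, each of the matrices $L_{h^{-1}}$, $h\in S$, is therefore invertible at some tuple. The span of its coefficients thus has full noncommutative rank, which is at most $2s+1$. By Lemma \ref{lem:linearization}, the gap of this span is at most $g+1$.

Let $d\ge C'(g+\sqrt s)\log^2s$, with $C'$ large enough. By Theorem \ref{thmA}, the $d$-th blow-up of each of these spaces contains an invertible matrix. We may assume that the matrix substituted for the constant term is invertible, and after multiplying the tuple by its inverse, that it is the identity. So each polynomial $\det L_{h^{-1}}(X)$ is nonzero on tuples of size $d$. Since $K$ is infinite, there is a tuple over $K$ at which none of them vanishes. By induction from the inputs to the output, every $h\in S$ is defined and invertible at this tuple. This applies in particular to $f$.
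\end{proof}

\end{document}
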